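\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Beurling criteria for arbitrary pairs of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

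\begin{abstract}
Luo, McCullough and Tsikalas characterized the Beurling--Lax--Halmos (BLH) property for strongly regular pairs of holomorphic kernels by a co-extension property, a pseudo-Leech property and an Agler decomposition. We prove such a characterization for arbitrary kernels on an arbitrary set. Our conditions use multipliers where theirs use polynomials. This change is unavoidable: their theorem fails for a regular pair on the disk. We also show that for every complete Pick pair the multiplier-invariant subspaces have BLH representations, and we prove the converse of Shimorin's theorem on complete Pick pairs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Beurling-type theorems and the main result}

By the theorem of Beurling, Lax and Halmos, the shift-invariant subspaces of a vector-valued Hardy space are the ranges of inner multipliers. McCullough and Trent \cite{MTr} showed that, with partial isometries in place of isometries, this description extends precisely to complete Pick spaces. Clou\^atre, Hartz and Schillo \cite{CHS} reached spaces with a complete Pick factor by letting the multiplier act from a second space. Luo, McCullough and Tsikalas \cite{LMT} then studied the general situation. They call a pair $(k,\ell)$ of kernels a \emph{BLH pair} if, for every Hilbert space $\cE$, each $\Mult(\cH_k)$-invariant subspace of $\cH_\ell\otimes\cE$ is the range of a partially isometric multiplier defined on some $\cH_k\otimes\cF$.

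Their main result \cite[Theorem~1.2]{LMT} concerns \emph{strongly regular} pairs of holomorphic kernels. For these, the BLH property is equivalent to a co-extension property, to a pseudo-Leech property, to membership of $1/k$ in the Agler wedge $\mathcal{AG}(\ell)$, and to an exact Agler decomposition of $1/k$. Strong regularity, recalled in Subsection~\ref{ss:reg}, involves spectral conditions, polynomial convexity, continuation of $1/k$ across the boundary and a dilation property. In \cite{LMT}, the passage from the BLH property to any of the other conditions uses all of this.

We show that no regularity is needed, provided that the conditions are expressed through multipliers. Two of the conditions in \cite{LMT} are expressed through polynomials. We show by example that these two need not follow from the BLH property, even if only the dilation property is dropped. Finally, we prove the implication from the complete Pick property to the BLH property, which was left open in \cite{LMT}.

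\subsection{Definitions and the main theorem}

The letters $k$ and $\ell$ denote scalar reproducing kernels on a set $X$, with the usual convention that $k(x,x)$ and $\ell(x,x)$ are nonzero. A \emph{positive kernel}, written $K\succeq0$, is any positive semidefinite function, scalar or operator valued. Subspaces are closed. We abbreviate the function $(x,y)\mapsto V(x)V(y)^*$ to $VV^*$, and products and tensor products of kernels are pointwise.

A \emph{dual algebra of multipliers} is a unital weak-$*$ closed subalgebra $\cA$ of $\Mult(\cH_\ell)$. Let $\cA_1(\cF,\cG)$ be the set of contractive multipliers $\Phi$ from $\cH_\ell\otimes\cF$ to $\cH_\ell\otimes\cG$ whose entries $\langle\Phi(\cdot)v,v'\rangle$ all lie in $\cA$. When $\cF$ and $\cG$ are finite-dimensional, we call $\Phi$ a \emph{contractive matrix over $\cA$}. A $\cB(\cE)$-valued positive kernel $K$ on a subset of $X$ is \emph{$\cA$-admissible} if $(I-\Phi\Phi^*)\otimes K\succeq0$ for every such matrix. This says that $\cA$ acts completely contractively on $\cH_K$.

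\begin{theorem}\label{t:main}
Let $k,\ell$ be kernels on a set $X$ and let $\cA\subseteq\Mult(\cH_\ell)$ be a dual algebra of multipliers. The following are equivalent.
\begin{enumerate}[(i)]
\item For every Hilbert space $\cE$, each $\cA$-invariant subspace of $\cH_\ell\otimes\cE$ is the range of a partially isometric multiplier from some $\cH_k\otimes\cF$.
\item Every $\cA$-admissible kernel $K$ has the form $K=kG$ with $G\succeq0$.
\item If $V,Y$ are matrix-valued functions on a finite set $F\subseteq X$ and $(VV^*-YY^*)k\succeq0$, then $Y=V\Phi$ on $F$ for a contractive matrix $\Phi$ over $\cA$.
\end{enumerate}
If $k$ is nonvanishing, these are equivalent to:
\begin{enumerate}[(i),start=4]
\item $1/k$ lies in the pointwise closure of the functions $Q(I-\Phi\Phi^*)Q^*$, where $\Phi$ is a contractive matrix over $\cA$ and $Q$ is a row-valued function.
\end{enumerate}
If, moreover, $1/k$ is a difference of two positive kernels, they are equivalent to:
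\begin{enumerate}[(i),start=5]
\item $1/k=Q(I-\Phi\Phi^*)Q^*$ for some Hilbert spaces $\cF,\cG$, some $\Phi\in\cA_1(\cF,\cG)$ and some $Q:X\to\cB(\cG,\CC)$.
\end{enumerate}
When $\cA=\Mult(\cH_\ell)$, it suffices in \textup{(i)} to consider the subspaces
\begin{equation}\label{e:zero}
\cM=\{f\in\cH_\ell\otimes\cE:\ f(x)\in\cE_x\text{ for }x\in F\},
\end{equation}
where $F\subseteq X$ is finite, $\dim\cE<\infty$ and the $\cE_x$ are subspaces of $\cE$.
\end{theorem}

If $\Mult(\cH_k)\subseteq\Mult(\cH_\ell)$ and $\cA$ is the weak-$*$ closure of $\Mult(\cH_k)$, then (i) is exactly the BLH property. Without this inclusion that property can be vacuous \cite[Example~2.10]{LMT}. If the two multiplier algebras have the same invariant subspaces, as they do for regular pairs, one may take $\cA=\Mult(\cH_\ell)$. Then (iii) is the \emph{complete pseudo-Leech property} of \cite{LMT}.

Item (ii) is a co-extension property. Indeed, if $K=k\,\Gamma\Gamma^*$, then $K(\cdot,x)\xi\mapsto k_x\otimes\Gamma(x)^*\xi$ embeds $\cH_K$ isometrically as a co-invariant subspace of some $\cH_k\otimes\cF$. The hypothesis preceding (v) is implied by (v), and it is not automatic (Example~\ref{ex:dec}).

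For holomorphic kernels the theorem takes the following form. We say that $\cA$ has \emph{contractive polynomial approximation} if it contains the polynomials and each contractive matrix over $\cA$ is a pointwise limit of contractive polynomial matrices; compare \cite[Remark~7.3]{LMT}.

\begin{theorem}\label{t:hol}
Let $k,\ell$ be holomorphic kernels on a domain $\Omega\subseteq\CC^d$, with $k$ nonvanishing, and let $\cA\subseteq\Mult(\cH_\ell)$ be a dual algebra of multipliers. Then \textup{(i)--(v)} are equivalent. One may require $Q$ to be holomorphic in \textup{(iv)} and \textup{(v)}, the convergence in \textup{(iv)} to be locally uniform, and the spaces in \textup{(v)} to be separable. A further equivalent condition is:
\begin{enumerate}[(i),start=6]
\item $1/k(T,T^*)\succeq0$ for every commuting tuple $T$ with Taylor spectrum in $\Omega$ such that $\|\Phi(T)\|\le1$ for all contractive matrices $\Phi$ over $\cA$.
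\end{enumerate}
If $\cA$ has contractive polynomial approximation, then $\Phi$ may be restricted to polynomials in \textup{(iv)} and \textup{(vi)}.
\end{theorem}

Strong regularity implies contractive polynomial approximation (Proposition~\ref{p:cpa}), so Theorem~\ref{t:hol} contains \cite[Theorem~1.2]{LMT}. Regularity alone does not suffice for its last assertion.

\begin{theorem}\label{t:ex}
Let $k(z,w)=(1-z\ol w/8)^{-2}$ on $\DD$. There is a kernel $\ell$ on $\DD$ such that $(k,\ell)$ is a regular BLH pair, but $(k,\ell)$ is not a co-extension pair and $1/k\notin\mathcal{AG}(\ell)$.
\end{theorem}

The same example answers Questions~9.1 and~9.2 of \cite{LMT} in the negative.

\subsection{Complete Pick pairs}

Following Shimorin \cite{Sh}, $(k,\ell)$ is a \emph{complete Pick pair} if every matrix-valued function $W$ on a finite subset of $X$ with $\ell I-kWW^*\succeq0$ extends to a contractive multiplier from $\cH_k\otimes\CC^b$ to $\cH_\ell\otimes\CC^a$. Padding with zeros shows that it does not matter whether the matrices are square.

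Shimorin proved that this property holds if there is a \emph{strong Shimorin certificate}, that is, a complete Pick kernel $s$ with $k=(1-h)s$ and $\ell=sg$ for some $g,h\succeq0$. McCullough and Tsikalas \cite{MTs} proved the converse for diagonal holomorphic kernels. For general complete Pick pairs they showed that $k$ is a factor of the kernel of $\{f\in\cH_\ell:f|_F=0\}$ when $F$ is finite. For $z\in X$, put
\[
k^z(x,y)=k(x,y)-\frac{k(x,z)k(z,y)}{k(z,z)},
\]
and define $\ell^z$ likewise.

\begin{theorem}\label{t:cp}
Let $(k,\ell)$ be a complete Pick pair on a set $X$.
\begin{enumerate}[(a)]
\item Conditions \textup{(i)--(iii)} hold for $\cA=\Mult(\cH_\ell)$. In particular, $(k,\ell)$ is a BLH pair if $\Mult(\cH_k)$-invariant subspaces are $\Mult(\cH_\ell)$-invariant.
\item For each $z\in X$ there is a positive kernel $p$ with $\ell^z\succeq p\ell$ and $pk\succeq k^z$.
\item If $\ell$ is holomorphic on a domain, or if $\ell(\cdot,z)$ has no zeros for some $z$, then $(k,\ell)$ has a strong Shimorin certificate.
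\end{enumerate}
\end{theorem}

The condition in (b) is also sufficient for the complete Pick property; see the discussion of Shimorin certificates in \cite{MTs} and Remark~\ref{r:suff}. Thus (b) characterizes all complete Pick pairs, and (c) removes the diagonal hypothesis from \cite[Theorem~1.4]{MTs}. Some hypothesis is needed in (c), since a certificate need not give a strong one \cite{MTs}. The invariance hypothesis in (a) cannot be dropped either (Example~\ref{ex:inv}).

\subsection{Organization}

Section~\ref{s:pre} collects background. Section~\ref{s:leech} proves a Leech theorem for dual algebras of multipliers, from which Theorem~\ref{t:main} is deduced in Section~\ref{s:char}. Section~\ref{s:hol} treats holomorphic kernels and Section~\ref{s:cp} complete Pick pairs. Section~\ref{s:ex} contains the examples. References to \cite{LMT} follow the version in which strong regularity is defined by the dilation property.

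\section{Preliminaries}\label{s:pre}

\subsection{Kernels and multipliers}

A multiplier $\Psi$ from $\cH_k\otimes\cF$ to $\cH_\ell\otimes\cE$ satisfies $M_\Psi^*(\ell_x\otimes\xi)=k_x\otimes\Psi(x)^*\xi$. A function $\Psi$ is a contractive multiplier if and only if $\ell I-k\Psi\Psi^*\succeq0$. The kernel $\ell_\cM$ of a subspace $\cM\subseteq\cH_\ell\otimes\cE$ is given by
\[
\langle\ell_\cM(x,y)\xi,\eta\rangle=\langle P_\cM(\ell_y\otimes\xi),\ell_x\otimes\eta\rangle .
\]
The next three lemmas are standard. For the first two, see \cite[Proposition~3.1 and Lemma~3.19]{LMT}.

\begin{lemma}\label{l:range}
$\cM$ is the range of a partially isometric multiplier from some $\cH_k\otimes\cF$ if and only if $\ell_\cM=kG$ with $G\succeq0$.
\end{lemma}

\begin{lemma}\label{l:adm}
If $\cM$ is $\cA$-invariant, then $\ell_\cM$ is $\cA$-admissible.
\end{lemma}

\begin{proof}
A contractive $a\times b$ matrix $\Phi$ over $\cA$ maps $\cM\otimes\CC^b$ contractively into $\cM\otimes\CC^a$. The adjoint of this map sends $P_\cM(\ell_x\otimes\xi)\otimes v$ to $P_\cM(\ell_x\otimes\xi)\otimes\Phi(x)^*v$. Its contractivity is the required inequality.
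\end{proof}

\begin{lemma}\label{l:compact}
A net of functions $\Phi_\alpha$ from $X$ to the unit ball of $\cB(\cF,\cG)$ has a cluster point $\Phi$ in the pointwise weak operator topology. If, for each finite $F$, the restriction $\Phi_\alpha|_F$ is eventually a contractive multiplier for $\ell|_{F\times F}$, then $\Phi$ is a contractive multiplier for $\ell$. If all $\Phi_\alpha$ lie in $\cA_1(\cF,\cG)$, then so does $\Phi$.
\end{lemma}

\begin{proof}
Tychonoff's theorem gives $\Phi$. The inequalities $\|\sum\ell_x\otimes\Phi_\alpha(x)^*\xi_x\|\le\|\sum\ell_x\otimes\xi_x\|$ survive weak limits. For bounded nets of multipliers, pointwise and weak-$*$ convergence coincide.
\end{proof}

We use Parrott's theorem \cite{Pa} in the following form.

\begin{lemma}\label{l:parrott}
Let $\cN$ be a subspace of $\cH$ and $P$ an orthogonal projection on $\mathcal K$. If $R:\cN\to\mathcal K$ and $C:\cH\to P\mathcal K$ are contractions with $C|_\cN=PR$, then there is a contraction $R':\cH\to\mathcal K$ with $R'|_\cN=R$ and $PR'=C$.
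\end{lemma}

\subsection{The hereditary calculus}

A function $h$ on $\Omega\times\Omega$ is \emph{hereditary} if it is holomorphic in $z$ and $\ol w$. For a commuting tuple $T$ with Taylor spectrum in $\Omega$, there is a linear calculus $h\mapsto h(T,T^*)$ that sends $f(z)\ol{g(w)}$ to $f(T)g(T)^*$. It is continuous from locally uniform convergence to the operator norm; see \cite{AEM} and \cite[Lemma~2.13]{LMT}.

\begin{lemma}[{\cite[Lemma~4.8]{LMT}}]\label{l:dec}
If $h$ is hereditary on a domain $\Omega$ and $h(z,w)=\ol{h(w,z)}$, then $h=VV^*-YY^*$ for holomorphic functions $V,Y:\Omega\to\cB(\mathcal K,\CC)$ with $\mathcal K$ separable.
\end{lemma}

\subsection{Regular pairs}\label{ss:reg}

These notions from \cite{LMT} are needed only for Proposition~\ref{p:cpa} and Theorem~\ref{t:ex}. A pair of holomorphic kernels on $\Omega$ is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
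\item The polynomials are dense in $\cH_k$ and $\cH_\ell$, and are multipliers of both.
\item The tuple $M_z$ on $\cH_\ell$ has Taylor spectrum $\ol\Omega$, a polynomially convex set.
\item $k$ is nonvanishing and $1/k$ extends to a hereditary function on an open set $\Omega'\supseteq\ol\Omega$. There are polynomial maps $r_n$ with $r_n(\ol\Omega)\subseteq\Omega$ and $r_n(\Omega')\subseteq\Omega'$ such that $1/k(r_n(z),r_n(w))\to1/k(z,w)$ locally uniformly on $\Omega'\times\Omega'$, and $\|P(r_n(M_z))\|\le\|P(M_z)\|$ for all polynomial matrices $P$.
\item In each $\cH_\ell\otimes\cE$, the invariant subspaces of the polynomials, of $\Mult(\cH_k)$ and of $\Mult(\cH_\ell)$ coincide.
\end{enumerate}
Call a commuting tuple $T$ \emph{polynomially contractive} if $\|P(T)\|\le\|P(M_z)\|$ for all polynomial matrices $P$. A regular pair is \emph{strongly regular} if the $r_n$ can be chosen with the following \emph{dilation property}: for every such $T$ and every $n$, there is an isometry $W$ into some $\cH_\ell\otimes\cF$ with $p(r_n(T))=W^*(M_p\otimes I)W$ for all polynomials $p$.

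A regular pair is a \emph{co-extension pair} if $1/k(T,T^*)\succeq0$ for all polynomially contractive $T$. It suffices to check those with spectrum in $\Omega$ \cite[Lemma~5.5]{LMT}. The \emph{Agler wedge} $\mathcal{AG}(\ell)$ is the locally uniform closure of the functions $Q(I-PP^*)Q^*$, where $Q$ is a holomorphic row and $P$ is a contractive polynomial matrix.

\section{Douglas--Leech factorizations}\label{s:leech}

The theorem of this section replaces the dilation theory of \cite{LMT}. It is proved by the predual method of Sarason \cite{Sa2} and McCullough \cite{Mc}. The closest results are those of Davidson and Hamilton \cite{DH}, on matrix interpolation with suitably extended kernels, and of Hamilton and Raghupathi \cite{HR}, on tangential interpolation by columns when functionals factor through a vector without zeros at the nodes. Here a small perturbation of the factoring vector makes such extensions and hypotheses unnecessary. It also yields part (b).

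\begin{theorem}\label{t:leech}
Let $V:X\to\cB(\cG,\cJ)$ and $Y:X\to\cB(\cF,\cJ)$, and put $H=VV^*-YY^*$.
\begin{enumerate}[(a)]
\item If $H\otimes\ell_\cM\succeq0$ for every $\cE$ and every $\cA$-invariant $\cM\subseteq\cH_\ell\otimes\cE$, then $Y=V\Phi$ for some $\Phi\in\cA_1(\cF,\cG)$.
\item If $\cA=\Mult(\cH_\ell)$, it suffices to assume that $H\otimes\ell_\cM\succeq0$ on $F\times F$ whenever $F$ and $\cM$ are as in \eqref{e:zero}.
\end{enumerate}
\end{theorem}

Data given only on a subset of $X$ are covered, since they can be extended by zero.

\begin{proof}
(a) Fix a finite set $F$ and a finite-dimensional subspace $\cJ_0\subseteq\cJ$. By Lemma~\ref{l:compact}, it is enough to solve $P_{\cJ_0}V\Phi=P_{\cJ_0}Y$ on $F$. This problem involves only the spans of the spaces $V(x)^*\cJ_0$ and $Y(x)^*\cJ_0$, $x\in F$. We may therefore assume that $\dim\cJ<\infty$, $\cG=\CC^a$ and $\cF=\CC^b$, the last with basis $e_1,\dots,e_b$.

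The set of tuples $(V(x)\Phi(x))_{x\in F}$, with $\Phi\in\cA_1(\CC^b,\CC^a)$, is compact, convex and balanced. Let
\[
\Lambda(Z)=\sum_{x\in F}\sum_{j=1}^b\langle Z(x)e_j,c_{x,j}\rangle,\qquad c_{x,j}\in\cJ,
\]
be a linear functional of modulus at most $1$ on this set. By the Hahn--Banach theorem, it suffices to prove $|\Lambda(Y)|\le1$.

The functional $\Phi\mapsto\Lambda(V\Phi)$ is weak-$*$ continuous and has norm at most $1$ on the weak-$*$ closed space of $a\times b$ matrices over $\cA$. Given $\varepsilon>0$, it is thus represented by an operator of trace norm less than $1+\varepsilon$. Hence there are a Hilbert space $\cE_0$ and vectors $f=\sum_jf_j\otimes e_j\in\cH_\ell\otimes\cE_0\otimes\CC^b$ and $g\in\cH_\ell\otimes\cE_0\otimes\CC^a$ with
\begin{equation}\label{e:fg}
\Lambda(V\Phi)=\langle\Phi f,g\rangle,\qquad\|f\|\,\|g\|<1+\varepsilon .
\end{equation}

Let $u=(\ell_y)_{y\in F}\in\cH_\ell\otimes\CC^F$ and $\cE=\cE_0\oplus(\CC^F)^b$. Regard $g$ as an element of $\cH_\ell\otimes\cE\otimes\CC^a$, and replace $f_j$ by
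\begin{equation}\label{e:pert}
f_j\oplus(0,\dots,0,\delta u,0,\dots,0),
\end{equation}
with $\delta u$ in position $j$. For small $\delta>0$, \eqref{e:fg} remains true. Since $u$ has no zeros on $F$, the vectors $f_1(x),\dots,f_b(x)$ are now linearly independent for each $x\in F$. Choose $\gamma_{x,j}\in\cE$ with $\langle f_i(x),\gamma_{x,j}\rangle=\delta_{ij}$.

Let $\cM$ be the closure of $\cA f_1+\dots+\cA f_b$, and set
\[
g_V=\sum_{x,j}P_\cM(\ell_x\otimes\gamma_{x,j})\otimes V(x)^*c_{x,j},\qquad
g_Y=\sum_{x,j}P_\cM(\ell_x\otimes\gamma_{x,j})\otimes Y(x)^*c_{x,j}.
\]
The hypothesis $H\otimes\ell_\cM\succeq0$ gives $\|g_Y\|\le\|g_V\|$. As $(\Phi f)(x)=\sum_if_i(x)\otimes\Phi(x)e_i$, the choice of the $\gamma_{x,j}$ gives
\[
\langle\Phi f,g_V\rangle=\Lambda(V\Phi)=\langle\Phi f,g\rangle,\qquad\langle f,g_Y\rangle=\Lambda(Y).
\]
The vectors $\Phi f$ are dense in $\cM\otimes\CC^a$, so $g_V$ is the projection of $g$ onto that space. Therefore
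\[
|\Lambda(Y)|\le\|f\|\,\|g_Y\|\le\|f\|\,\|g_V\|\le\|f\|\,\|g\|<1+\varepsilon .
\]

(b) Run the same argument for the kernel $\ell'=\ell|_{F\times F}$ and the algebra $\Mult(\cH_{\ell'})$. By Lemma~\ref{l:compact}, solutions of these finite problems yield a solution on $X$. Since $\cH_{\ell'}$ is finite-dimensional, $\cE$ can be taken finite-dimensional. Let $\cE_x$ be the span of $f_1(x),\dots,f_b(x)$. We claim that the subspace $\cM$ constructed above is
\[
\{v\in\cH_{\ell'}\otimes\cE:\ v(x)\in\cE_x\text{ for }x\in F\}.
\]
Clearly $\cM$ is contained in this space. Conversely, such a $v$ equals $\sum_j\varphi_jf_j$ for some functions $\varphi_j$ on $F$. The extra components in \eqref{e:pert} show that $\varphi_j\ell'_y\in\cH_{\ell'}$ for all $y\in F$. The $\ell'_y$ span $\cH_{\ell'}$, so each $\varphi_j$ is a multiplier and $v\in\cM$.

Thus $\cM^\perp=\sum_{x\in F}\ell'_x\otimes\cE_x^\perp$. The orthogonal complement of the subspace \eqref{e:zero} is $\sum_{x\in F}\ell_x\otimes\cE_x^\perp$, and $\ell'_x\mapsto\ell_x$ is isometric. So the two subspaces have the same kernel on $F\times F$, and the hypothesis supplies the one inequality that was used.
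\end{proof}

\section{The characterization}\label{s:char}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i)$\Rightarrow$(iii). Let $H=VV^*-YY^*$ satisfy $Hk\succeq0$. If $\cM$ is $\cA$-invariant, then $\ell_\cM=kG$ by Lemma~\ref{l:range}. Hence $H\otimes\ell_\cM=(Hk)\otimes G\succeq0$ by the Schur product theorem, and Theorem~\ref{t:leech}(a) gives $\Phi$. When $\cA=\Mult(\cH_\ell)$, part (b) of that theorem shows that (iii) already follows from the condition
\begin{equation}\label{e:local}
\text{for all $F,\cM$ as in \eqref{e:zero}, there is $G\succeq0$ with $\ell_\cM=kG$ on $F\times F$.}
\end{equation}
This will also prove the last assertion of the theorem.

(iii)$\Rightarrow$(ii). First let $K$ be an admissible $m\times m$ matrix kernel on a finite set $F$. The cone $\{kG:G\succeq0\}$ is closed, because $kG$ determines the diagonal blocks of $G$. Consider a real linear functional that is nonnegative on this cone. It has the form
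\[
L(U)=\sum_{x,y\in F}\sum_{r,s=1}^mH_{rs}(x,y)U_{rs}(x,y)
\]
with $H$ a Hermitian block matrix. Testing on $G$ of rank one gives $Hk\succeq0$. Write $H=VV^*-YY^*$. By (iii), $H=V(I-\Phi\Phi^*)V^*$ for a contractive matrix $\Phi$ over $\cA$, so $H\otimes K\succeq0$. Evaluating this form at the vector with entry $\sum_re_r\otimes e_r$ at every point gives $L(K)\ge0$. Hence $K$ lies in the cone.

For a general admissible $K$, apply this to its restrictions to finite sets, compressed to finite-dimensional subspaces, and extend the resulting kernels $G$ by zero. They satisfy
\[
\|G(x,y)\|^2\le\frac{\|K(x,x)\|\,\|K(y,y)\|}{k(x,x)k(y,y)}.
\]
A cluster point in the pointwise weak operator topology is a positive kernel with $K=kG$.

(ii)$\Rightarrow$(i). This follows from Lemmas~\ref{l:adm} and~\ref{l:range}.

Now let $k$ be nonvanishing, and assume (iii). On a finite set $F$, write $1/k=VV^*-YY^*$ with rows $V,Y$. Then $(VV^*-YY^*)k=1\succeq0$, so $1/k=V(I-\Phi\Phi^*)V^*$ on $F\times F$. Extending $V$ by zero gives (iv). If (iv) holds and $K$ is admissible, then $K/k$ is a pointwise limit of positive kernels, so (ii) holds.

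Finally, suppose that $1/k=VV^*-YY^*$ on $X\times X$ and that (i) holds. Then $\ell_\cM/k\succeq0$ for every $\cA$-invariant $\cM$. Theorem~\ref{t:leech}(a) gives $Y=V\Phi$, which is (v) with $Q=V$. Conversely, (v) implies (iv): replace $Q$ by $QP$ and $\Phi$ by $P\Phi P'$, where $P$ and $P'$ are finite-rank projections increasing to the identity.
\end{proof}

\section{Holomorphic kernels and the co-extension property}\label{s:hol}

\begin{proof}[Proof of Theorem~\ref{t:hol}]
Multipliers of $\cH_\ell$ are holomorphic, since $\varphi=(\varphi\ell_w)/\ell_w$ near $w$. By Lemma~\ref{l:dec} and Theorem~\ref{t:main}, conditions (i)--(v) are equivalent. The proof of (v) gives $Q=V$, so $Q$ is holomorphic and the spaces are separable. The approximants used to deduce (iv) are then hereditary and bounded by $2\|Q(z)\|\,\|Q(w)\|$. By Montel's theorem they converge locally uniformly.

For $T$ as in (vi), the hereditary calculus sends each approximant to an operator $Q(T)(I-\Phi(T)\Phi(T)^*)Q(T)^*\succeq0$. By continuity, (vi) holds.

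Conversely, assume (vi). To prove (ii), it suffices to show $K/k\succeq0$ for an admissible matrix kernel $K$ on a finite set $F$. Since contractive matrices satisfy $\|\Phi(x)\|\le1$, the kernel $K+\varepsilon\delta_{xy}I$ is admissible too. So we may assume that $K$ is strictly positive. Then $\cH_K$ consists of all vector-valued functions on $F$. The tuple $T$ of coordinate multiplications on $\cH_K$ is jointly diagonalizable with spectrum $F$, and $\varphi(T)$ is multiplication by $\varphi$. By admissibility, (vi) applies to $T$. Since
\[
\big\langle 1/k(T,T^*)K(\cdot,y)\xi,K(\cdot,x)\eta\big\rangle=\frac{\langle K(x,y)\xi,\eta\rangle}{k(x,y)},
\]
we get $K/k\succeq0$.

For the last assertion, pointwise convergence of contractive matrices is locally uniform, again by Montel's theorem. Hence restricting $\Phi$ to polynomials changes neither the closure in (iv) nor the class of tuples in (vi).
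\end{proof}

For example, contractive polynomial approximation holds for $\Mult(\cH_\ell)$ whenever $\Omega$ is bounded and convex and the matrix multiplier norms are supremum norms on $H^\infty(\Omega)$. To see this, dilate $\Phi$ about a point of $\Omega$ and apply the Oka--Weil theorem. Theorem~\ref{t:hol} then applies in its polynomial form to every nonvanishing holomorphic $k$, whatever its boundary behavior.

\begin{proposition}\label{p:cpa}
If $(k,\ell)$ is strongly regular, then $\Mult(\cH_\ell)$ has contractive polynomial approximation.
\end{proposition}

\begin{proof}
By (R4), $\varphi f$ lies in the closure of the polynomial multiples of $f$, for all $\varphi\in\Mult(\cH_\ell)$ and $f\in\cH_\ell\otimes\ell^2$. Every weak-$*$ continuous functional has the form $\varphi\mapsto\langle\varphi f,g\rangle$, so the polynomials are weak-$*$ dense in $\Mult(\cH_\ell)$. The dilation property for $T=M_z$ gives $M_{p\circ r_n}=W^*(M_p\otimes I)W$, and by weak-$*$ continuity this identity extends to all multipliers.

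Let $\mathcal P$ be the pointwise closure of the contractive polynomial matrices, and let $\Phi$ be any contractive matrix multiplier. By the above, $\Phi\circ r_n$ is contractive. It is holomorphic near $\ol\Omega$. By (R2), the Oka--Weil theorem and the continuity of the Taylor calculus, it is a limit of polynomials in multiplier norm. Thus $\Phi\circ r_n\in\mathcal P$.

The rest is a Cartan-type iteration. Let $\Sigma$ be the set of locally uniform limits $s$ of holomorphic self-maps of the bounded domain $\Omega$ that satisfy $1/k(s(z),s(w))=1/k(z,w)$. Each $s\in\Sigma$ is injective, because $s(z)=s(z')$ forces $k_z=k_{z'}$ and $\cH_k$ contains the polynomials. By Hurwitz's theorem, $s(\Omega)\subseteq\Omega$.

By (R3), a subsequence of $(r_n)$ converges to some $r\in\Sigma$. Then $\Phi\circ r\in\mathcal P$, and by induction $\Phi\circ r^m\in\mathcal P$ for all iterates $r^m$, $m\ge1$. Choose $m_1<m_2<\cdots$ with $r^{m_j}\to s$ and $r^{m_{j+1}-m_j}\to t$. Then $s,t\in\Sigma$ and $s\circ t=s$, so $t$ is the identity. Hence $\Phi=\lim\Phi\circ r^{m_{j+1}-m_j}\in\mathcal P$.
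\end{proof}

\section{The complete Pick property for pairs}\label{s:cp}

The complete Pick property prescribes whole matrices at the nodes, whereas the subspaces \eqref{e:zero} impose conditions in certain directions only. The following lemma bridges this gap. Its proof combines the usual Parrott extension step \cite{AM,Sh} with an induction on the number of nodes. An induction of this kind was used for a single kernel by Knese \cite{Kn}.

\begin{lemma}\label{l:tan}
Let $(k,\ell)$ be a complete Pick pair, $F\subseteq X$ a finite set, and $\cE,\cF$ finite-dimensional Hilbert spaces. For $x\in F$, let $\cD_x\subseteq\cE$ be a subspace and $w_x:\cD_x\to\cF$ a linear map. Suppose that
\begin{equation}\label{e:tan}
\Big\|\sum_{x\in F}k_x\otimes w_x\xi_x\Big\|\le\Big\|\sum_{x\in F}\ell_x\otimes\xi_x\Big\|\qquad\text{for all }\xi_x\in\cD_x.
\end{equation}
Then there is a contractive multiplier $\Psi$ from $\cH_k\otimes\cF$ to $\cH_\ell\otimes\cE$ with $\Psi(x)^*|_{\cD_x}=w_x$ for all $x\in F$.
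\end{lemma}

\begin{proof}
We use induction on $|F|$; for $F=\emptyset$ take $\Psi=0$. Fix $z\in F$. We show that $w_z$ can be extended to all of $\cE$ so that \eqref{e:tan} persists.

By \eqref{e:tan}, $R(\ell_x\otimes\xi)=k_x\otimes w_x\xi$ defines a contraction on $\cN=\sum_{x\in F}\ell_x\otimes\cD_x$. The induction hypothesis gives a contractive multiplier $\Psi_0$ that solves the problem on $F\setminus\{z\}$. Let $P$ be the projection onto $(k_z\otimes\cF)^\perp$ and put $C=PM_{\Psi_0}^*$. Then $C$ annihilates $\ell_z\otimes\cE$, and $PR$ annihilates $\ell_z\otimes\cD_z$. The two maps agree on $\ell_x\otimes\cD_x$ for $x\ne z$. Thus $C|_\cN=PR$.

Lemma~\ref{l:parrott} gives a contraction $R'$ that extends $R$ and satisfies $PR'=C$. It follows that $R'(\ell_z\otimes\xi)=k_z\otimes w_z'\xi$ for a linear map $w_z':\cE\to\cF$ extending $w_z$. Since $R'$ is contractive, the enlarged data satisfy \eqref{e:tan}.

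Repeat this at each point of $F$ in turn. We arrive at data with $\cD_x=\cE$ for all $x$, and the complete Pick property applies to $W(x)=w_x^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cp}]
(a) It suffices to verify \eqref{e:local}. Let $\cM$ be as in \eqref{e:zero}, so that $\cM^\perp=\sum_{x\in F}\ell_x\otimes\cE_x^\perp$. As in the necessary conditions of \cite{Sh,MTs}, we build an extremal multiplier one point at a time. We claim that for each $F_0\subseteq F$ there is a contractive multiplier $\Psi$ from some $\cH_k\otimes\cF$, $\dim\cF<\infty$, with range in $\cM$, such that the positive operator
\[
\Delta=P_\cM-M_\Psi M_\Psi^*
\]
annihilates $\ell_x\otimes\cE$ for all $x\in F_0$. The case $F_0=F$ gives $\ell_\cM=k\Psi\Psi^*$ on $F\times F$, as required.

For $F_0=\emptyset$ take $\Psi=0$. Given $\Psi$ for $F_0$, let $z\in F\setminus F_0$. Choose $A\in\cB(\cE)$ with $k(z,z)\|A\xi\|^2=\langle\Delta(\ell_z\otimes\xi),\ell_z\otimes\xi\rangle$ for $\xi\in\cE$. Put $\cD_x=\cE$ for $x\in F_0\cup\{z\}$, and $\cD_x=\cE_x^\perp$ for the other $x\in F$. Define $w_x:\cD_x\to\cF\oplus\cE$ by
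\[
w_z\xi=\Psi(z)^*\xi\oplus A\xi,\qquad w_x\xi=\Psi(x)^*\xi\oplus0\quad(x\ne z).
\]
If $v=\sum_x\ell_x\otimes\xi_x$ with $\xi_x\in\cD_x$, then $v-\ell_z\otimes\xi_z\in\ker\Delta$. Therefore
\[
\Big\|\sum_xk_x\otimes w_x\xi_x\Big\|^2=\|M_\Psi^*v\|^2+\langle\Delta v,v\rangle=\|P_\cM v\|^2\le\|v\|^2 .
\]
Lemma~\ref{l:tan} gives a contractive multiplier $\Psi'$ with $\|M_{\Psi'}^*v\|=\|P_\cM v\|$ for all such $v$. These vectors include $\cM^\perp$, so $\Psi'$ has range in $\cM$. The positive operator $P_\cM-M_{\Psi'}M_{\Psi'}^*$ then annihilates every such $v$. This proves the claim for $F_0\cup\{z\}$.

(b) Fix a finite set $F$ containing $z$. Consider the cone of pairs of Hermitian matrices
\[
(p\ell+C,\ D-pk),\qquad p,C,D\succeq0\text{ on }F.
\]
It is closed, since the first component bounds $p$ and $C$. We show that it contains $(\ell^z,-k^z)$.

A real functional that is nonnegative on the cone has the form $(U,U')\mapsto\sum_{x,y}(AU+BU')(x,y)$, where $A\succeq0$, $B\succeq0$ and $\ell A\succeq kB$. Write $A(x,y)=\langle\xi_y,\xi_x\rangle$ and $B(x,y)=\langle\eta_y,\eta_x\rangle$ with $\xi_x,\eta_x\in\CC^F$. The inequality $\ell A\succeq kB$ shows that $w_x\xi_x=\eta_x$ defines a map on $\cD_x=\CC\xi_x$, and that \eqref{e:tan} holds. Let $\Psi$ be given by Lemma~\ref{l:tan}. The contraction $M_\Psi^*$ maps $v=\sum_x\ell_x\otimes\xi_x$ to $v'=\sum_xk_x\otimes\eta_x$, and it maps $\ell_z\otimes\CC^F$ into $k_z\otimes\CC^F$. Hence
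\[
\sum_{x,y}(Bk^z)(x,y)=\operatorname{dist}(v',k_z\otimes\CC^F)^2\le\operatorname{dist}(v,\ell_z\otimes\CC^F)^2=\sum_{x,y}(A\ell^z)(x,y).
\]
So $(\ell^z,-k^z)$ lies in the cone, which gives $p$ on $F$. The inequality $\ell^z\succeq p\ell$ forces $|p|\le1$. A pointwise cluster point, as $F$ increases, gives $p$ on $X$.

(c) This step is elementary; compare \cite[Section~3]{MTs}. Take $p$ from (b). Then $p(z,z)=0$ and $(1-p)\ell\succeq\ell_z\ell_z^*/\ell(z,z)\succeq0$. If $\ell_z$ has no zeros, it follows that $p(x,x)<1$ for all $x$. If $\ell$ is holomorphic, write $p=bb^*$. Then $b$ is a contractive row multiplier, hence holomorphic, and $b(z)=0$. The maximum principle again gives $p(x,x)<1$.

Put $u=k_z/\sqrt{k(z,z)}$ and $q=pk-k^z=uu^*-(1-p)k\succeq0$. On the diagonal this gives $|u(x)|^2\ge(1-p(x,x))k(x,x)>0$. Thus $s=uu^*/(1-p)$ is a complete Pick kernel \cite{AM}, and
\[
k=\Big(1-\frac{q}{uu^*}\Big)s,\qquad\frac\ell s=\frac{(1-p)\ell}{uu^*}\succeq0 .\qedhere
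\]
\end{proof}

\begin{remark}\label{r:suff}
We recall why the condition in (b) is sufficient. If $\ell I-kWW^*\succeq0$ on a subset of $X$, then on that subset
\[
\ell^zI-k^zWW^*=(\ell^z-p\ell)I+p(\ell I-kWW^*)+(pk-k^z)WW^*\succeq0 .
\]
This provides the contraction $C$ needed to extend $W$ to $z$ by Lemma~\ref{l:parrott}. Zorn's lemma then extends $W$ to $X$.
\end{remark}

\section{Examples}\label{s:ex}

\subsection{A regular BLH pair that is not a co-extension pair}

We construct a space in which the polynomials are weak-$*$ dense in the multiplier algebra, while the contractive ones are not dense in its unit ball. Phenomena of this kind go back to Sarason \cite{Sa1}. The norm on polynomials will be that of a two-periodic weighted shift, as in \cite[Example~8.8]{LMT}. Other multipliers will feel the weights only along a Blaschke sequence.

Let
\[
\rho=\frac{\sqrt{65}}4,\qquad J=\begin{pmatrix}0&\rho\\1/\rho&0\end{pmatrix},\qquad e=\begin{pmatrix}0\\1\end{pmatrix}.
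\]
Then $J^2=I$ and $\|J\|=\rho$. If $f$ is holomorphic on $\DD$ with even and odd parts $f_0$ and $f_1$, then
\begin{equation}\label{e:parity}
f(aJ)=f_0(a)\otimes I+f_1(a)\otimes J,\qquad a\in\DD.
\end{equation}

Choose points $a_n$, $n\ge1$, with $|a_n|^2=1-4^{-n}$, accumulating at every point of $\TT$. Let $B$ be the Blaschke product with zeros $b_n=a_n^2$, and let $B_n$ be the same product without its $n$th factor. Then $|B(0)|\ge1-\sum4^{-n}=2/3$, and $\inf_n|B_n(b_n)|>0$ by \cite[Theorem~9.2]{Du}.

The functions $f\in H^2$ for which
\[
\|f\|^2=\|f\|_{H^2}^2+\sum_{n\ge1}2^{-n}\|f(a_nJ)e\|^2
\]
is finite form a Hilbert function space on $\DD$. It contains $H^\infty$, by \eqref{e:parity}. Let $\cH_\ell$ be the closure of $H^\infty$ in this space.

\begin{lemma}\label{l:norms}
The polynomials are dense in $\cH_\ell$, and $\Mult(\cH_\ell)=H^\infty$ with equivalent norms. For matrices $\Phi$ over $H^\infty$ and polynomial matrices $P$,
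\begin{align}
\|M_\Phi\|&\le\max\Big\{\|\Phi\|_\infty,\ \sup_n\|\Phi(a_nJ)\|\Big\},\label{e:upper}\\
\|M_P\|&=\max_{|\zeta|\le1}\|P(\zeta J)\|.\label{e:poly}
\end{align}
\end{lemma}

\begin{proof}
By dominated convergence, the Fej\'er means of $f\in H^\infty$ converge to $f$ in $\cH_\ell$. The estimate \eqref{e:upper} is immediate from the definition of the norm. Together with \eqref{e:parity}, it identifies the multiplier algebra. Since $1$ is an eigenvalue of $J$, we have $\|P(\zeta)\|\le\|P(\zeta J)\|$, so \eqref{e:upper} gives one inequality in \eqref{e:poly}.

For the other, let
\[
g_n(z)=\frac{B_n(z^2)}{B_n(b_n)}\cdot\frac{1-|b_n|^2}{1-\ol{b_n}z^2}.
\]
Then $g_n(a_mJ)=\delta_{mn}I$ and $\|g_n\|_{H^2}^2=O(4^{-n})$. Choose a unit vector $v$ at which $P(a_nJ)$ attains its norm, and write $v=v_0\otimes e+v_1\otimes Je$. The function $f=g_n\cdot(v_0+v_1z/a_n)$ satisfies $f(a_mJ)e=\delta_{mn}v$. The norms of $v_0$ and $v_1$ are bounded independently of $n$, so
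\[
\|f\|^2=2^{-n}+O(4^{-n}),\qquad\|Pf\|^2\ge2^{-n}\|P(a_nJ)\|^2 .
\]
Letting $a_n$ tend to $\zeta\in\TT$ along a subsequence gives $\|M_P\|\ge\|P(\zeta J)\|$. The maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
\emph{The pair is regular.} The space $\cH_k$ is the Bergman space of the disk of radius $\sqrt8$, restricted to $\DD$. With Lemma~\ref{l:norms}, this gives (R1) and (R2). For (R3), take $\Omega'=2\DD$ and $r_n(z)=t_nz$ with $t_n\uparrow1$. The function $1/k$ is a polynomial, and the norm inequality follows from \eqref{e:poly}. The Fej\'er means of $\varphi\in H^\infty$ are bounded in $\Mult(\cH_\ell)$ and so converge weak-$*$ to $\varphi$. As $\Mult(\cH_k)$ lies between the polynomials and $H^\infty$, (R4) follows.

\emph{The pair is BLH.} Let $u(z)=B(z^2)/B(0)$. This function is even, $u(0)=1$, $u(a_n)=0$ and $|u|\le3/2$. Put
\[
\Phi(z)=\begin{pmatrix}\varphi_1(z)\\\varphi_2(z)\end{pmatrix}=\frac1{130}\begin{pmatrix}z\,(64+u(z))\\8\,(1-u(z))/z\end{pmatrix},\qquad Q(z)=\begin{pmatrix}1&z^2/8\end{pmatrix}.
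\]
Then $Q\Phi=z/2$, so
\[
Q(z)\big[I-\Phi(z)\Phi(w)^*\big]Q(w)^*=1+\frac{z^2\ol w^2}{64}-\frac{z\ol w}4=\frac1{k(z,w)} .
\]
By the Schwarz lemma, $\|\Phi\|_\infty\le(65.5+20)/130<1$. The function $64t+1/t$ increases on $[1/8,1]$, so
\[
\|\Phi(a_n)\|^2=\frac{64\,(64|a_n|^2+|a_n|^{-2})}{130^2}\le\frac{64\cdot65}{130^2}=\frac{16}{65}=\rho^{-2}.
\]
Since $\Phi$ is odd, $\Phi(a_nJ)=\Phi(a_n)\otimes J$ is a contraction. By \eqref{e:upper}, $\Phi$ is a contractive multiplier. So Theorem~\ref{t:main}(v) holds with $\cA=\Mult(\cH_\ell)$, and by (R4) the pair is BLH.

\emph{The polynomial conditions fail.} Let
\[
T_\zeta=\begin{pmatrix}0&\rho\\\zeta^2/\rho&0\end{pmatrix},\qquad T=T_0 .
\]
For $|\zeta|=1$, conjugation by $\operatorname{diag}(1,\zeta)$ takes $\zeta J$ to $T_\zeta$. By \eqref{e:poly} and the maximum principle in $\zeta$, the matrix $T$ is polynomially contractive. Its spectrum is $\{0\}$. However,
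\[
1/k(T,T^*)=I-\tfrac14TT^*=\operatorname{diag}\big(-\tfrac1{64},\,1\big)
\]
is not positive. So $(k,\ell)$ is not a co-extension pair. Every $h\in\mathcal{AG}(\ell)$ satisfies $h(T,T^*)\succeq0$, so $1/k\notin\mathcal{AG}(\ell)$.
\end{proof}

\begin{remark}
By Proposition~\ref{p:cpa} and Theorem~\ref{t:hol}, this regular pair is not strongly regular. This answers \cite[Question~9.2]{LMT}.

Question~9.1 there asks whether, on a balanced domain with (R1) and (R2) for $\ell$, a polynomially contractive $T$ and $0<t<1$ always admit an isometry $W$ with $p(tT)=W^*(M_p\otimes I)W$ for all polynomials $p$. In our example, this identity would extend to $\varphi_1$ by weak-$*$ convergence of the Fej\'er means, giving $\|\varphi_1(tT)\|\le1$. But $\varphi_1(tT)=tT/2$. So no such isometry exists for $t>8/\sqrt{65}$.
\end{remark}

\subsection{The remaining hypotheses}

\begin{example}\label{ex:dec}
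Conditions (i)--(iv) do not imply that $1/k$ is a difference of positive kernels. Let $S$ and $S'$ be the sets of irrational and of rational points of $(0,1)$. On $X=S\cup(\pi/2+S')$, let $k(x,y)=\cos(x-y)$ and $\ell(x,y)=\delta_{xy}$. Then $k$ is nonvanishing. Every bounded function is a multiplier of $\cH_\ell$, with the supremum norm, so (iii) holds for $\cA=\Mult(\cH_\ell)$ by Douglas' lemma at each point.

If $1/k$ were a difference of positive kernels, then $|1/k(x,y)|\le c(x)c(y)$ for some function $c$. By Baire's theorem, $c$ is bounded on a subset of $S$ that is dense in some interval. For a rational $r$ in that interval, $1/k(x,\pi/2+r)=1/\sin(x-r)$ is unbounded on this subset, a contradiction.
\end{example}

\begin{example}\label{ex:inv}
On $\DD$, let $k=1+z\ol w$ and $\ell=(1-z\ol w)^{-1}$. Since $k=(1-z^2\ol w^2)\ell$, the kernel $\ell$ is a strong Shimorin certificate, so $(k,\ell)$ is a complete Pick pair. But $\Mult(\cH_k)=\CC$, so the constants form a $\Mult(\cH_k)$-invariant subspace $\cM$. As $\ell_\cM/k=1/k$ is not positive, the pair is not BLH. Thus the invariance hypothesis in Theorem~\ref{t:cp}(a) is needed.
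\end{example}

\section{Questions}

By Theorem~\ref{t:cp}(a), complete Pick pairs are complete pseudo-Leech pairs, and hence complete pseudo-Pick pairs in the sense of \cite[Definition~9.3]{LMT}. The converse fails by \cite[Example~8.9]{LMT}, so this settles \cite[Problem~9.6]{LMT}. Two questions of \cite{LMT} are not decided here: whether a regular complete pseudo-Pick pair must be BLH (Question~9.5), and whether row multipliers suffice in the Agler decomposition of $1/k$ (Question~9.7).

\end{document}
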